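\documentclass[10pt,a4paper]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde O}
\setlist{itemsep=0pt,topsep=2pt}
\allowdisplaybreaks

\title{Cliques in rank-1 random graphs:\\ the threshold for two-point concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bogerd, Castro and van der Hofstad proved that the clique number of a rank-1 random graph takes one of two consecutive values when all edge probabilities stay away from $1$. We prove this under a weaker condition, which allows edge probabilities that tend to $1$ or equal $1$, and we identify the two values. For two classes of weights, containing every non-constant distribution in their tables, the condition is also necessary: when it fails, the clique number is not concentrated on any interval of bounded length. For uniform weights with scaling $\lambda_n\ge1$ the exact condition is $\lambda_n-1\gg(\log n/n)^{1/3}$. For exponential weights with $\lambda_n\to\infty$ it is $\lambda_n-\log n+\frac23\log\log n\to\infty$.
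\end{abstract}

\section{Introduction}
The clique number $\omega(G)$ of an Erd\H{o}s--R\'enyi graph with fixed edge probability takes one of two consecutive values with high probability \cite{Mat,BE}. Bogerd, Castro and van der Hofstad \cite{BCH} extended this to rank-1 random graphs, in which vertices with i.i.d.\ weights $W_i$ are joined with probability $(W_iW_j/\lambda_n^2)\wedge1$. They require all weights to be at most $\lambda_n/(1+\delta)$ for a fixed $\delta>0$, and they argue that concentration is lost once a positive fraction of the weights exceeds $\lambda_n$. We ask where between these two situations the transition takes place.

\paragraph{Related work.}
For constant weights, edge probabilities near $1$ correspond to independent sets in a sparse $G(n,q)$. Frieze \cite{Fri} found the independence number up to $o(1/q)$. Bohman and Hofstad \cite{BH} proved two-point concentration for $q>n^{-2/3+\eps}$, and an argument of Sah and Sawhney given there shows that the exponent is optimal. Pointwise anti-concentration in $G(n,q)$ is the subject of \cite{Rec}.

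Less precise results are available for inhomogeneous graphs. Dole\v{z}al, Hladk\'y and M\'ath\'e \cite{DHM} showed that the clique number of a graphon sample is concentrated up to a factor $1+o(1)$. McKinley \cite{McK} found its order of magnitude for several graphons that approach $1$, including rank-1 ones. Power-law weights were treated by Janson, {\L}uczak and Norros \cite{JLN}.

\paragraph{Our contribution.}
Theorem~\ref{thm:main} proves two-point concentration for general weights under a condition that is implied by the hypotheses of \cite{BCH}. It also locates the clique number, which requires two corrections to their formula. Theorem~\ref{thm:sharp} gives the exact threshold for regular weight distributions, and shows that concentration fails at every scaling below it. The obstruction is the randomness of the weights. For Bernoulli weights, for example, the critical exponent is $1/2$, whereas for constant weights it is $2/3$. For light-tailed weights, concentration persists even when a growing number of weights exceeds $\lambda_n$.

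\section{Main results}
Let $W_1,\dots,W_n$ be independent copies of $W\ge0$, and put $x_i=W_i/\lambda_n$ and $X=W/\lambda_n$. Given the weights, the graph $G_n$ on $[n]$ contains each edge $ij$ independently with probability $p_{ij}=x_ix_j\wedge1$. We abbreviate ``with probability tending to $1$'' to whp. Throughout we assume $en\E[X\wedge1]\ge2$. This only excludes nearly empty graphs, and holds for large $n$ if $\lambda_n=o(n)$ and $W\not\equiv0$.

The hypotheses of \cite{BCH} are as follows. We state the second along subsequences, which is how it is used there.
\begin{enumerate}[label=(H\arabic*)]
\item For some $\delta>0$, whp $\max_ix_i\le1/(1+\delta)$.
\item Along any subsequence on which $\lambda_n\ge n^c$ for some $c>0$, this holds for every $\delta>0$.
\end{enumerate}

\subsection{The clique number}
\begin{definition}[Depth]
Let $r=r_n\ge2$ be the unique solution of $en\E[(X\wedge1)^{r-1}]=r$. The \emph{depth} is $U=-(r-1)\log(X\wedge1)$, and the tilted law is $\P^*(\cdot)=\frac{en}{r}\E[e^{-U};\,\cdot\,]$. Let $L=L_n$ be the largest number in $[1,r]$ such that
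\[
\P^*(U\le u)\le u/L\qquad\text{for all }u\ge1 .
\]
Finally, put $\xi(t)=\log\bigl(1+e(X\wedge2)^{t-1}\bigr)$ and $\Lambda=\Lambda_n=n\E[\xi(r)^2]$.
\end{definition}

Informally, $\P^*$ describes a vertex of a large clique. Consider the logarithm of the expected number of $k$-cliques given the weights. It drops by at least a multiple of $L$ when $k$ increases by one, and the weights make it fluctuate by about $\sqrt\Lambda$. Our main assumption compares these quantities.

\begin{assumption}\label{a:1}
$\Lambda_n=o(L_n^2)$.
\end{assumption}
\begin{assumption}\label{a:2}
$L_n\ge c\min\{r_n,\log n\}^c$ for some $c>0$.
\end{assumption}

\begin{definition}[Typical clique number]
Let $\hat r$ be the solution $t>1$ of $n\E[\xi(t)]=t+\frac12\log t$. With $\mu=\E^*[U]$ and $\gamma=re^{-1-\mu}$, put $\omega_n=\hat r-\gamma$.
\end{definition}

\begin{lemma}\label{l:def}
Under Assumptions~\ref{a:1} and~\ref{a:2}, $\hat r$ exists and is unique for large $n$.
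\end{lemma}

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{a:1} and~\ref{a:2}, for every $\eps>0$, whp
\[
\lfloor\omega_n-\eps\rfloor\le\omega(G_n)\le\lfloor\omega_n+\eps\rfloor .
\]
The law of $W$ may depend on $n$ here.
\end{theorem}

This contains the main theorem of \cite{BCH}, by the next lemma.

\begin{lemma}\label{l:old}
For fixed $W$, hypotheses (H1) and (H2) imply Assumptions~\ref{a:1} and~\ref{a:2}, and $\omega_n$ is then within $o(1)$ of the typical clique number of \cite{BCH}.
\end{lemma}

\subsection{The threshold}
We determine the threshold in two settings.
\begin{itemize}
\item[(B)] $W\le1$ is not a.s.\ constant, $\P(W\ge1-t)\asymp t^\beta$ as $t\downarrow0$ for some $\beta\ge0$, and $\lambda_n\ge1$.
\item[(U)] $W$ is unbounded and $\lambda_n\to\infty$. For large $w$, the function $g(w)=-w\frac{d}{dw}\log\P(W>w)$ exists, is positive and non-decreasing, and $w^{-C}g(w)$ is non-increasing for some $C$.
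\end{itemize}

\begin{theorem}\label{thm:sharp}
In settings (B) and (U) the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item Whp $\omega(G_n)$ lies in a deterministic interval of bounded length.
\item Whp $\omega(G_n)$ takes one of two consecutive deterministic values.
\item Assumptions~\ref{a:1} and~\ref{a:2} hold.
\item The scaling satisfies
\[
\lambda_n-1\gg\Bigl(\frac{(\log n)^\beta}{n}\Bigr)^{1/(2+\beta)}\ \text{ in (B)},\qquad
n\P(W>\lambda_n)=o\bigl(g(\lambda_n)^{2/3}\bigr)\ \text{ in (U)}.
\]
\end{enumerate}
\end{theorem}

\section{Examples}
The table compares the range covered by \cite{BCH} with the exact range from Theorem~\ref{thm:sharp}. The entries are derived in Appendix~\ref{app}.

\begin{center}\small
\begin{tabular}{lll}
\toprule
$W$ & Range of \cite{BCH} & Exact range\\
\midrule
Ber$(p)$, $0<p<1$ & $\lambda_n\ge1+\delta$ & $\lambda_n-1\gg n^{-1/2}$\\
Unif$(0,1)$ & $\lambda_n\ge1+\delta$ & $\lambda_n-1\gg(\log n/n)^{1/3}$\\
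Beta$(\alpha,\beta)$ & $\lambda_n\ge1+\delta$ & $\lambda_n-1\gg((\log n)^\beta/n)^{1/(2+\beta)}$\\
\midrule
Gamma$(\alpha,1)$ & $\lambda_n\ge(1+\delta)\log n$ & $\lambda_n-\log n+(\frac53-\alpha)\log\log n\to\infty$\\
$|N(0,1)|$ & $\lambda_n\ge(1+\delta)\sqrt{2\log n}$ & $\lambda_n^2-2\log n+\frac73\log\log n\to\infty$\\
$e^{N(0,1)}$ & $\lambda_n\ge(1+\delta)e^{\sqrt{2\log n}}$ & $(\log\lambda_n)^2-2\log n+\frac53\log\log n\to\infty$\\
\midrule
$\P(W>w)=w^{-\tau}$ & $\lambda_n\gg n^{1/\tau}$ & $\lambda_n\gg n^{1/\tau}$\\
\bottomrule
\end{tabular}
\end{center}

For Gamma and half-normal weights, concentration thus holds exactly when the expected number of weights above $\lambda_n$ is $o((\log n)^{2/3})$.

\section{Discussion and overview}
\paragraph{Typical clique number.}
The difference between $\hat r$ and $r$ comes mainly from conditioning on the weights. The term $\gamma$ accounts for cliques that arise from each other by exchanging single vertices. For constant weights it equals $r^2/(e^2n)$, the correction found in \cite{BH}. Our stable cliques in Section~\ref{s:small} play the role of their augmented independent sets. Constant weights do not fluctuate, and for them \cite{BH} covers more than Theorem~\ref{thm:main}.

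\paragraph{The assumptions.}
We do not know whether Assumption~\ref{a:1} alone implies two-point concentration. It is not necessary without some regularity, as the following $n$-dependent example shows. Let $m=\lfloor\log\log n\rfloor$, let $X=1$ with probability $m/n$, and let $X=n^{-1/(2m)}$ otherwise. Then $L=O(1)$ and $\Lambda\to\infty$. Theorem~\ref{thm:main}, applied to the lighter vertices, gives $\omega(G_n)\ge2m$ whp. Also, whp at most $2m$ vertices have $x_i=1$, and then the expected number of $(2m+2)$-cliques is $O(4^mn^{-1/(2m)})=o(1)$.

\paragraph{Method.}
The plain second moment method fails near the threshold. When $L$ is large we first expose the graph on the heaviest vertices. When $L$ is small we use a correlation inequality instead. For non-concentration we delete a few heavy vertices, so few that high-probability events are preserved, and show that this lowers the clique number. A small perturbation of the model is also the starting point of Sah and Sawhney. We use in addition that large cliques form well-separated clusters, a phenomenon studied for homogeneous graphs in \cite{CE}.

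\section{Proofs}
All claims may be checked along subsequences, so we assume that each quantity of interest is either bounded or tends to infinity. The positive constants $c,C$ may change from line to line, and $0<\eps<1$. For $y\ge0$ put $\bar y=y\wedge1$, $\xi=\log(1+ey)$ and $\pi=ey/(1+ey)$. Then
\begin{equation}\label{elem}
\bar y\le\xi,\qquad\text{and each of }\ e\bar y,\ \pi,\ \pi(1-\pi)\ \text{ equals }\xi+O(\xi\bar y).
\end{equation}

\subsection{Proofs of Lemmas~\ref{l:def} and~\ref{l:old}: the typical clique number}
\begin{proof}[Proof of Lemma~\ref{l:def}]
Put $f(t)=n\E[\xi(t)]$ and $\Phi(t)=f(t)-t-\frac12\log t$. The definition of $L$ gives $n\E[e^{-2U}]=\frac re\E^*[e^{-U}]\le r/L$. By Cauchy--Schwarz and \eqref{elem},
\[
\Delta_0:=n\E[\xi(r)e^{-U}]\le\min\{\Lambda,\sqrt{\Lambda r/L}\}=o(r),\qquad f(r)=r+O(\Delta_0).
\]
The event $X>1$ contributes at most $\Delta_0/(r-1)=o(1)$ to $f'$, and the rest of $f$ is non-increasing. So $\Phi$ is strictly decreasing for large $n$.

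If $r$ is bounded, then $\Lambda\to0$, so $n\P(X>\eta)\to0$ for each $\eta>0$. Hence $f(r-\eps)\to\infty$, $f(r+\eps)\to0$ and $\mu\to\infty$. Thus $\hat r$ exists and $\omega_n=r+o(1)$.

Let $r\to\infty$. Then $L\to\infty$ by Assumption~\ref{a:2}, and $\mu\ge L/4$. Let $|t-r|\le10r/L$ and $U_t=U(t-1)/(r-1)$. If $U_t\le L/100$, then $U\le2U_t$ and $|U-U_t|\le1$. Hence
\begin{equation}\label{mass}
n\E[e^{-U_t};U_t\le u]\le2ru/L\qquad(1\le u\le L/100).
\end{equation}
If $\Phi(t)\ge-r/3$, the event $U_t>L/100$ therefore contributes at least $r/3$ to $f(t)$. On this event $\xi(t+s)\le(1-csL/r)\xi(t)$ for $0\le s\le r/L$. For such $t$ and $s$ we get
\begin{equation}\label{slope}
\Phi(t+s)\le\Phi(t)-csL .
\end{equation}
Since $\Phi(r)=O(\Delta_0+\log r)=o(r)$, the root exists, and
\begin{equation}\label{root}
\hat r=r+O\bigl((\Delta_0+\log r)/L\bigr)=r+o(r/L).\qedhere
\end{equation}
\end{proof}

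\begin{proof}[Proof of Lemma~\ref{l:old}]
By (H1), $n\P(X>1/(1+\delta))\to0$. Hence $\P^*(U<(r-1)\log(1+\delta))=o(1/r)$, which gives $L\ge cr$. Also $\Lambda\le o(r^2)+Cr(1+\delta)^{-r}$. This suffices if $r\to\infty$. If $r$ is bounded, then $\lambda_n\ge n^c$ and (H2) gives $\Lambda\to0$. In both cases the previous proof gives $\omega_n=r+o(1)$.

The typical clique number of \cite{BCH} solves $en\E[X^{t-1}\mid X\le1/(1+\delta)]=t$. The left side is $(1+o(1))r$ at $t=r$, and drops by a factor of at least $(1+\delta)^\eps$ when $t$ grows by $\eps$. So that solution is also $r+o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: concentration of the clique number}
\subsubsection{Auxiliary results}
Fix the weights and a clique size $k$, and discard vertices of weight zero. Put
\[
a_i=-\log x_i,\qquad u_i=(k-1)a_i,\qquad y_i=e^{-u_i},
\]
and define $\bar y_i,\xi_i,\pi_i$ as in \eqref{elem}. A \emph{hub} is a vertex with $x_i>1$. We write $a(S)=\sum_Sa_i$, $a^+(S)=\sum_Sa_i^+$ and $y(S)=\prod_Sy_i$. Let $p(S)$ be the probability that $S$ is a clique. For a $k$-set,
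\[
p(S)=y(S)e^{-\kappa(S)},\qquad\kappa(S)=\sum_{i<j\in S}(a_i+a_j)^- .
\]
Put $M_d=\sum_{|D|=d}y(D)$, so that $M_k$ bounds the expected number of $k$-cliques. For $k$-sets $S,S'$ with $J=S\cap S'$ and $d=k-|J|$,
\begin{equation}\label{basic}
M_d\le e^{\sum\xi_i-d},\qquad
\P(S'\text{ clique}\mid S\text{ clique})=\frac{p(S')}{p(J)}\le e^{-d\,a(J)}y(S'\setminus J).
\end{equation}
Our error terms are
\[
\Delta=\sum_i\xi_i\bar y_i,\qquad V^+=\sum_{i<j}(a_i+a_j)^+\bar y_i^2\bar y_j^2,\qquad V^-=\sum_{i<j}(a_i+a_j)^-\bar y_i\bar y_j .
\]
Note that $\sum_{\rm hubs}(1+|u_i|)\le\Delta$. In the next three lemmas the weights are deterministic.

\begin{lemma}\label{l:first}
Let $k\to\infty$ and $E:=|\sum\xi_i-k|+\Delta=o(k)$. Then
\[
\log M_k=\sum\xi_i-k-\tfrac12\log k+O(1+E^2/k).
\]
The law $\nu(S)=y(S)/M_k$ on $k$-sets satisfies $\nu(S\supseteq J)\le\prod_{i\in J}4\bar y_i$ for every $J$.
\end{lemma}
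\begin{proof}
Let $\varphi(s)=\sum\log(1+e^{1+s}y_i)-(1+s)k$. By \eqref{elem}, $\varphi'(0)=O(E)$ and $\varphi''\asymp k$ on $[-1,1]$. Hence $\min\varphi=\varphi(0)+O(E^2/k)$. Now $M_k=e^{\min\varphi}\P(N=k)$, where $N$ is a sum of independent Bernoulli variables with mean $k$ and variance of order $k$. The local limit theorem for such sums (see \cite{Pit}) gives $\P(N=k)\asymp k^{-1/2}$.

Any $k$-set has $\sum_S\bar y_i\le\sqrt{k\Delta}=o(k)$, so the non-hubs $w\notin S$ have $\sum y_w\ge k/4$. Replace $i\in S$ by such a $w$. Each resulting set arises in at most $k$ ways, so for $i\notin J$,
\begin{equation}\label{switch}
\nu(S\supseteq J\cup\{i\})\le4y_i\,\nu(S\supseteq J,\ i\notin S).
\end{equation}
Iterating over the non-hubs of a set proves the last claim.
\end{proof}

The next lemma adapts the Boppana--Spencer proof of Janson's inequality \cite{BS}.

\begin{lemma}\label{l:harris}
Let $\mathcal S$ be a linearly ordered family of vertex sets. Declare some pairs \emph{near}, in such a way that all other pairs satisfy $p(S\cap S')\ge1-\eta$. Let $N$ count the cliques in $\mathcal S$ that are not near an earlier clique of $\mathcal S$. Then the probability $q$ that $\mathcal S$ contains no clique is at most $\eta+1/\E N$.
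\end{lemma}
\begin{proof}
Let $\mathcal F_S$ be the event that some earlier set not near $S$ is a clique. Let $G^S$ be $G_n$ with all edges inside $S$ added. If $G^S$ satisfies $\mathcal F_S$, choose a witness $S'$ as a function of $G^S$. Given $G^S$, it is a clique of $G_n$ with probability $p(S\cap S')\ge1-\eta$. Thus $\P(\mathcal F_S^c\mid S\text{ clique})\ge\P(\mathcal F_S^c)-\eta\ge q-\eta$.

Given that $S$ is a clique, both $\mathcal F_S^c$ and the absence of an earlier near clique are decreasing events. Harris's inequality yields $1\ge\sum_S\P(S\text{ is the first clique})\ge(q-\eta)\E N$.
\end{proof}

\begin{lemma}\label{l:heavy}
Let $k\to\infty$, $\ell\gg\log k$ and $\log k+V^++V^-+\Delta^2/k\ll K\ll k$. Suppose that $\sum\xi_i\ge k+K$, that $\max\xi_i=o(\ell)$, and that for a fixed $\eta>0$,
\[
\sum_{u_i\le10\log k}\bar y_i=o(k/\log k),\qquad\sum_{u_i\le\eta\ell}\bar y_i\le10^{-5}k .
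\]
Then whp there is a $k$-clique.
\end{lemma}
\begin{proof}
Delete non-hubs until $\sum\xi_i=k+K+O(1)$. Lemma~\ref{l:first} gives $M_k\ge e^{K/2}$. Call $i$ \emph{heavy} if $u_i\le10\log k$, and \emph{light} otherwise. Let $H$ be the graph on the heavy vertices, and $S_0$ the heavy part of a set $S$. Put $t=k/(10\log k)$ and
\[
Y=\sum_{|S|=k,\ |S_0|\le t}y(S)\,\frac{\mathbf 1\{S_0\text{ is a clique}\}}{p(S_0)} .
\]
Then $Y>0$, and $\E Y=(1-o(1))M_k$ by Lemma~\ref{l:first} and Markov's inequality. Let $\nu_H$ be the law proportional to the summands.

A heavy vertex is joined to any $t$ or fewer given heavy vertices with probability at least $e^{-3}$. The switching behind \eqref{switch}, with light $w$, therefore proves \eqref{switch} for $\nu_H$ with $100$ in place of $4$, for every $H$. In particular,
\begin{equation}\label{spread}
\nu_H(S\supseteq J)\le\prod_{i\in J}100\bar y_i,\qquad\nu_H(j\in S)\le\tfrac{100}{101}\ \text{ for non-hubs }j .
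\end{equation}

Deleting an edge $ij$ of $H$ multiplies $Y$ by $1-\nu_H(i,j\in S)$. If $p_{ij}<1$, one end is a non-hub, so $\log Y$ changes by at most $C\bar y_i\bar y_j$. Also $1-p_{ij}\le(a_i+a_j)^+$. The edge-exposure martingale of $\log Y$ thus has bounded increments and total conditional variance at most $CV^+$. It follows that $\E e^{\pm(\log Y-\E\log Y)}\le e^{CV^+}$. Hence $\E[Y]\,\E[1/Y]\le e^{o(K)}$, and whp $Y\ge e^{K/3}$. Fix such an $H$.

Call $S$ \emph{good} if $\kappa(S)\le K/4$ and at most $k/10$ of its vertices have $u_i\le\eta\ell$. By \eqref{spread}, the $\nu_H$-mean of $\kappa$ is at most $10^4V^-$, and the second condition fails with probability at most $(e/100)^{k/10}$. So $\nu_H(\text{good})\to1$. Let
\[
N=\sum_{S\text{ good}}\nu_H(S)\,\mathbf 1\{S\text{ is a clique}\}\frac{p(S_0)}{p(S)} .
\]
Then $\E[N\mid H]\to1$, and with $J=S\cap S'$,
\[
\E[N^2\mid H]=\sum_{S,S'\text{ good}}\nu_H(S)\nu_H(S')\frac{p(J_0)}{p(J)} .
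\]
We split this sum according to the number $l$ of light vertices in $J$. The terms with $l=0$ total at most $1$.

If $1\le l\le k/2$, then $p(J_0)/p(J)\le\prod_{w\in J\setminus J_0}e^2y_w^{-2/3}$. By \eqref{spread}, these terms total at most $\exp(C\sum_{\rm light}y_w^{4/3})-1=o(1)$.

If $l>k/2$, then $a(J)\ge\eta\ell/3$ because $S$ is good. With $d=k-|J|$ we have $p(S_0')\ge e^{-3d}p(J_0)$. Moreover $y(S')\le e^{K/4}p(S')$ and $\sum_iy_i\le ke^{o(\ell)}$. By \eqref{basic}, these terms total at most
\[
\frac{e^{K/4}}{Y}\sum_{d\ge0}\bigl(e^3k^2e^{o(\ell)-\eta\ell/3}\bigr)^d=o(1).
\]
Hence $N>0$ whp.
\end{proof}

We now return to random weights. Let $r\to\infty$ and $|k-r|\le10r/L$. Whp no $x_i$ exceeds $2$, since $n\P(X>2)\le C\Lambda/r^2\to0$, so we take expectations with $x_i$ capped at $2$. On hubs $\xi(k)\le2\xi(r)$. Therefore
\begin{equation}\label{hubs}
\max\xi_i=o_\P(L),\qquad V^-=O_\P\bigl((1+\Lambda)/L\bigr).
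\end{equation}
For the second bound we may restrict to vertices with $u_i\ge-L/100$, by the first. A pair with $u_i\le u_j$ contributes only if $u_i<0$ and $u_j<|u_i|$, and then at most $2|u_i|\bar y_j/(k-1)$. By \eqref{mass}, the expected sum over $j$ is at most $C|u_i|(1+|u_i|)/L\le C\xi_i^2/L$.

\subsubsection{Bounded $r$}
Here $\omega_n=r+o(1)$ and $\Lambda\to0$. So $\max x_i=o_\P(1)$ and $\sum x_i^{r-1}=r/e+o_\P(1)$. For $k\ge r+\eps$ we get $\sum y_i\to0$ in probability, so whp there is no $k$-clique. For $2\le k\le r-\eps$ we get $\sum y_i\to\infty$, so $M_{d-1}/M_d\le k/(\sum y_i-k)\to0$ for $d\le k$. By \eqref{basic}, the number of $k$-cliques has conditional mean $M_k$ and second moment at most $M_k\sum_j\binom kjM_{k-j}=(1+o(1))M_k^2$. It is therefore positive whp. \qed

\subsubsection{Diverging $r$ with $L\ge\log^3r$}
Here $\gamma\to0$, so we may replace $\omega_n$ by $\hat r$. Let $|k-\hat r|\le2$. We have $\xi(k)\le C\xi(r)$ when $U\le L$, and $\xi(k)^2\le Ce^{-3U/2}$ when $U>L$. Hence $n\E[\xi(k)^2]\le C\Lambda+o(1)$, and $\sum\xi_i=f(k)+o_\P(L)$.

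For $k=\lfloor\hat r+\eps\rfloor+1$, \eqref{slope} and \eqref{basic} give $M_k\le e^{-c\eps L}$ whp. This is the upper bound.

For $k=\lfloor\hat r-\eps\rfloor$, \eqref{slope} gives $\sum\xi_i\ge k+c\eps L$ whp. Also
\[
\E\sum_i(1+u_i^+)\bar y_i^2\le Cn\E[e^{-3U/2}]\le Cr/L .
\]
So $V^+$ and, by Cauchy--Schwarz, $\Delta^2/k$ are $O_\P((1+\Lambda)/L)$. Choose $K$ with $\log k+\Lambda/L\ll K\ll L$, and put $\ell=L$. The remaining hypotheses of Lemma~\ref{l:heavy} follow from \eqref{hubs}, and from \eqref{mass} with the inequalities of Markov and Chebyshev. That lemma gives the lower bound. \qed

\subsubsection{Diverging $r$ with $L\le\log^3r$}\label{s:small}
Call a quantity \emph{polylogarithmic} if it is $O(\log^Cr)$, and write $\Ot(z)$ for $O(zr^{o(1)})$. By the two assumptions, $\Lambda$ and $\log n$ are polylogarithmic. So is $\mu$, because $\P^*(U>u)\le ene^{-u}$. Jensen's inequality gives $\gamma\le n\E[e^{-2U}]\le\Lambda$, so $e^{-\mu}=\Ot(1/r)$. By \eqref{root}, every $k\in[\omega_n-2,\hat r+2]$ is at polylogarithmic distance from $r$. The estimates below hold whp, uniformly over these $k$.

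\emph{First moment.} Put $Q=e^{\sqrt{\log r}}$ and discard the vertices with $a_i>Q/r$. Their $y_i$ sum to at most $e^{-Q/3}$. The other vertices have $|a_i|\le Q/r$ and $y_i=(1+\Ot(1/r))x_i^{r-1}$. In particular $\Delta\le\sum\xi_i^2$ is polylogarithmic. Kolmogorov's maximal inequality, applied at exponent $r-1$, gives for all $m\le n$
\begin{equation}\label{partial}
e\sum_{i\le m}\bar y_i=\frac{rm}{n}+\Ot(1),\qquad e\sum_{i\le m}a_i\bar y_i=\frac{\mu m}{n}+\Ot(1/r).
\end{equation}
By \eqref{elem}, the same holds with $\pi_i$ in place of $e\bar y_i$. The derivative of $\sum\xi_i$ in $k$ is thus $-\sum a_i\pi_i=-\mu+\Ot(1/r)$, and likewise $f'=-\mu+\Ot(1/r)$. At $k=r$ we have $\sum\xi_i=f(r)+o_\P(L)$. As $L\le4\mu$, Lemma~\ref{l:first} gives
\begin{equation}\label{Mk}
\log M_k=(1+\mu)(\hat r-k)+o(\mu).
\end{equation}
Moreover $\sum\xi_i-k$ is polylogarithmic. So the expected number of $k$-cliques containing a discarded vertex is at most $e^{-Q/3}M_{k-1}=o(1)$.

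Call a $k$-set $S$ \emph{typical} if $\sum_S\bar y_i\le Q$, at most $k/2$ of its vertices have $u_i\le L/100$, and for all $m\le n$,
\[
\bigl||S\cap[m]|-rm/n\bigr|\le r^{2/3},\qquad|a(S\cap[m])-\mu m/n|\le r^{-1/3}.
\]
Let $\Pi$ be the law of the set containing each $i$ independently with probability $\pi_i$. For $k$-sets, $y(S)=\Pi(S)e^{\sum\xi_i-k}$. Chernoff--Bernstein bounds under $\Pi$, with \eqref{mass} and \eqref{partial}, show that the atypical $k$-sets have $\sum y(S)\le e^{-Q/3}$.

\emph{Stable cliques.} A vertex $v\notin S$ \emph{blocks} $S$ if it is joined to all of $S$, or to all of $S$ except one vertex $i<v$. Call $S$ \emph{stable} if no vertex blocks it. The blocking events are independent of each other and of the edges inside $S$. Their probabilities are
\[
b_v=\prod_{i\in S}p_{iv}\,\Bigl(1+\sum_{i\in S,\,i<v}(p_{iv}^{-1}-1)\Bigr).
\]
Let $S$ be typical. If $v$ is not a hub, then $\sum_{i\in S}(a_i+a_v)^-\le\Delta/(k-1)$, so
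\[
b_v=e^{-\mu}y_v\bigl(1+(\mu+ra_v)v/n+\Ot(r^{-1/3})\bigr).
\]
There are $\Ot(1)$ hubs, each with $b_v=\Ot(e^{-\mu+o(L)})=\Ot(1/r)$. Summation by parts in \eqref{partial} gives $\sum b_v=\gamma(1+\mu)+o(1)$. Hence
\begin{equation}\label{stable}
\P(S\text{ is stable})=e^{-\gamma(1+\mu)+o(1)} .
\end{equation}

\emph{Upper bound.} A maximum clique with the largest sum of labels is stable. Put $k_1=\lfloor\omega_n+\eps\rfloor+1$ and $k_2=\lceil\hat r\rceil+1$. By \eqref{Mk} and \eqref{stable}, the conditional probability that $\omega(G_n)\ge k_1$ is at most
\[
o(1)+M_{k_2}+\sum_{k=k_1}^{k_2}\bigl(e^{(1+\mu)(\omega_n-k)+o(\mu)}+e^{-Q/3}\bigr)=o(1).
\]

\emph{Lower bound.} Let $k=\lfloor\omega_n-\eps\rfloor$. Let $\mathcal S$ consist of the typical $k$-sets with $\kappa(S)\le\eps\mu/4$, in decreasing order of $\sum_{i\in S}2^i$. Lemma~\ref{l:first} and \eqref{hubs} give $\nu(\mathcal S)\to1$. The expected number of stable cliques in $\mathcal S$ is therefore at least $e^{\eps\mu/2}\to\infty$.

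Call two sets near if they share at least $k^{0.4}$ vertices. Other pairs have $p(S\cap S')\ge1-k^{0.8}Q/r$. By Lemma~\ref{l:harris} it suffices to show that, given that $S\in\mathcal S$ is a stable clique, whp there is no earlier near clique $S'$. Put $j=|S\cap S'|$.

First let $k^{0.4}\le j\le0.9k$. H\"older's inequality gives $\sum_S\bar y_i^{1-j/k}\le k^{j/k}Q$. By \eqref{basic}, given only that $S$ is a clique, the expected number of such $S'$ is at most
\[
M_{k-j}\,e^{\Delta}\sum_{J\subseteq S,\,|J|=j}\ \prod_{i\in J}\bar y_i^{1-j/k}\le e^{\Ot(1)}\bigl(e^2k^{j/k}Q/j\bigr)^j .
\]
Here $k^{j/k}/j\le k^{-0.05}$, by log-convexity in $j$. So the sum over $j$ is at most $e^{-k^{0.4}}$, which is negligible compared with \eqref{stable}.

Now let $j>0.9k$, and consider the bipartite graph of non-edges between $S\setminus S'$ and $S'\setminus S$. Choose a component with more vertices in $S'$ than in $S$, if there is one. Otherwise all components are balanced, and we choose the one containing the largest label, which belongs to $S'$. Let its sides be $D\subseteq S$ and $D'\subseteq S'$, of sizes $d\le d'\le k/10$. Stability forces $d'\ge2$. The set $D'$ is a clique joined to all of $J=S\setminus D$, and there is a spanning tree of non-edges between $D$ and $D'$.

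Typicality gives $a(J)\ge cL$ and, by the AM--GM inequality, $a(J)\ge(0.9-o(1))\log k$. So the required edges are present with probability at most
\[
e^{-d'a(J)}\prod_{w\in D'}x_w^{k-d+d'-1}\le\prod_{w\in D'}e^{o(L)-a(J)}\bar y_w\le\prod_{w\in D'}k^{-0.8}\bar y_w .
\]
Each non-edge has probability at most $3Q/k$. Conditioning on stability multiplies the probability of the configuration by at most $\prod_{w\in D'}(1-b_w)^{-1}\le2^{d'}$. The expected number of configurations is thus at most
\[
\sum_{d'\ge2}\sum_{d\le d'}\frac{k^d}{d!}\frac{(2k^{0.2})^{d'}}{d'!}(d+d')^{d+d'}\Bigl(\frac{3Q}{k}\Bigr)^{d+d'-1}
\le k\sum_{d'\ge2}(CQ^2k^{-0.8})^{d'}=o(1).
\]
This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}: the threshold}
Theorem~\ref{thm:main} gives (iii)$\Rightarrow$(ii)$\Rightarrow$(i). We prove (iv)$\Rightarrow$(iii) and (i)$\Rightarrow$(iv). Put $F(a)=n\P(X\ge e^{-a})$. When (i) holds, we call the integers in its interval the \emph{window}, and write $k_0$ for the smallest of them.

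\subsubsection{Auxiliary results}
The first lemma follows Frieze's idea \cite{Fri} of combining a weak second moment bound with a concentration inequality.

\begin{lemma}\label{l:frieze}
Fix the weights and let $k,B\to\infty$. If all $y_i\le e^{-B}$ and $\sum y_i\ge k/e+ke^{-B}$, then whp $\omega(G_n)\ge k-C(ke^{-B/8}+\sqrt{k\log k})$.
\end{lemma}
\begin{proof}
Delete vertices so that also $\sum y_i\le k$. For $d\le k$ we have $dM_d\ge(k/e)M_{d-1}$. Hence $M_k\ge1/(3\sqrt k)$ and $M_{k-j}\le e^jM_k$. Apply \eqref{basic} separately for $|J|\le k/2$ and $|J|>k/2$. Given that one $k$-set is a clique, the expected number of $k$-cliques is at most
\[
M_k(1+e^{1-B/2})^k+\sum_d\frac{(k^2e^{-B/2})^d}{d!^2}\le(M_k+1)\exp(3ke^{-B/4}).
\]
So $\P(\omega\ge k)\ge\exp(-3ke^{-B/4})/(4\sqrt k)$. Talagrand's inequality with vertex exposure \cite[Theorem~2.29]{JLR} gives $\P(\omega\le k-t)\P(\omega\ge k)\le e^{-t^2/(4k)}$, and the claim follows.
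\end{proof}

Fix $w_0$ with $\P(W\le w_0)>0$, and call a vertex \emph{low} if $W_i\le w_0$. In (B) we take $0<w_0<1$. In (U) we take $w_0$ so large that the conditions on $g$ hold on $[w_0,\infty)$.

\begin{lemma}\label{l:thin}
Put each vertex $i$ in a set $R$ independently with probability $\phi_n(W_i)$, where $n\E[\phi_n(W)^2]=O(1)$. Form $G'$ from $G_n$ by giving the vertices of $R$ new weights, conditioned to be low, and new edges. Then every property of the weighted graph $G_n$ that holds whp also holds whp for $G'$.
\end{lemma}
\begin{proof}
The weights of $G'$ are i.i.d.\ with density $1-\phi_n+\E[\phi_n]\mathbf 1_{\rm low}/\P(\text{low})$ relative to the law of $W$. This density has second moment $1+O(1/n)$. So the likelihood ratio of $G'$ to $G_n$ is bounded in $L^2$.
\end{proof}

The next two lemmas exclude (i) for cliques of small and of large depth, respectively.

\begin{lemma}\label{l:shallow}
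Statement (i) is incompatible with the following. There is $a_*$ with $m:=F(a_*)\to\infty$ and $a_*\le C/m$, low vertices have $a_i+a_*\ge c$, and whp every $k_0$-clique $S$ has $\sum_S(a_i+a_*)^+\le\frac1{10}\log m$.
\end{lemma}
\begin{proof}
Put each vertex with $a_i\le a_*$ in $R$ with probability $m^{-1/2}$. By Lemma~\ref{l:thin}, whp $G'$ has a $k_0$-clique obeying the stated bound. Removing its $O(\log m)$ low vertices leaves a clique $S$ of $G_n-R$, chosen without looking at the edges of $G_n$ at $R$. Whp we can take $\lfloor m^{0.4}\rfloor$ vertices of $R$, and whp they form a clique. Each is joined to all of $S$ independently with probability at least $m^{-0.1}$. So whp $\omega(G_n)\ge k_0+m^{0.2}$, contradicting (i).
\end{proof}

\begin{lemma}\label{l:deep}
Let $\ell\to\infty$ with $\ell=o(k_0)$. Put $\tilde y_i=y_i^{1/3}$ for hubs and $\tilde y_i=y_i^{1-1/\ell}$ otherwise. Let $a_\circ\le a_*$ and $s$ be deterministic, with
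\[
F(a_\circ)\to\infty,\qquad a_\circ\le2a_i^+\ \text{for all }i,\qquad s\ge ck_0/\ell,\qquad s^2\ge c\ell^2F(a_*),
\]
and put $A=\{i:a_i\le a_*\}$. Statement (i) is incompatible with the following holding whp for each $k$ in the window:
\begin{enumerate}[label=(\alph*)]
\item $\sum\xi_i\le k+o(k)$, $\ \sum\tilde y_i\le Ck$, $\ \sum_{\rm hubs}|u_i|=o(k)$ and $\sum_{\rm low}y_i\le e^{-ck}$;
\item for each fixed $\eta>0$, $\sum_{u_i\le c_\eta\ell}\xi_i\le\eta k$, where $c_\eta>0$;
\item $\sum_{i\notin A}\xi_i\le k-s$ and $\sum_{i\in A}\tilde y_i\le Cs$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Single cliques.} The expected number of $k$-cliques with $\sum_S\theta_i\ge\theta$ is at most $e^{-\theta-k}\prod_i(1+e^{1+\theta_i}y_i)$. We use this three times.
\begin{itemize}
\item With $\theta_i=u_i^+/\ell$: whp every $k$-clique has $a^+(S)\le C_1\ell$.
\item With $\theta_i=\mathbf 1\{u_i\le c_\eta\ell\}$: whp every $k$-clique has at most $3\eta k$ such vertices. Hence, for each $\eta$, its subsets $J$ of size at least $\eta k$ have $a(J)\ge c'_\eta\ell$.
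\item With $\theta_i=-T\mathbf 1_A(i)$: the expected number of $k$-cliques with $|S\cap A|\le c_1s$ is at most $\exp(Tc_1s+Ce^{-T/3}s-s)$. This is $o(1)$ for a large constant $T$ and a small $c_1>0$.
\end{itemize}
Also, whp no $k$-clique has a low vertex, since $e^{-ck}M_{k-1}\to0$. Below we count only cliques $S$ with these properties.

\emph{Pairs of cliques.} If $\min\{z_i,z_i^{1/3}\}\le\tilde y_i$ for all $i$, then for $1\le d\le k$ and $\zeta=(d/k)^3$,
\begin{equation}\label{esym}
\sum_{|D|=d}\prod_{i\in D}z_i\le\zeta^{-d}\prod_i(1+\zeta z_i)\le\zeta^{-d}e^{3\zeta^{1/3}\sum\tilde y_i}\le(Ck/d)^{3d}.
\end{equation}
Choose an integer $d_0=o(k/\ell)$ with $d_0\ge k/\ell^2$ and $M_k\le e^{o(d_0\ell)}$. Call two $k$-cliques \emph{close} if $|S\setminus S'|<d_0$. By \eqref{basic} and \eqref{esym}, the expected number of non-close pairs with $|S\cap S'|\ge\eta k$ is at most
\[
M_k\sum_{d_0\le d\le k}(Ck/d)^{4d}e^{-c'_\eta\ell d}=o(1).
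\]
The expected number of pairs with $|S\cap S'|\le\eta k$ and $a^+(S\cap S')\ge\eps$ is at most $e^{o(k)}\sum_{j\le\eta k}\binom kje^{j-\eps k/3}$. This is $o(1)$ if $\eta$ is small in terms of $\eps$. So whp $a^+(S\cap S')=o(1)$ uniformly over non-close pairs.

Next apply \eqref{esym} with $z_i=x_i^{k-2d_0}$. The expected number of $k$-cliques $S$ having a $(k-2d_0)$-subset with $d_0$ common neighbours outside $S$ is at most
\[
M_k\binom k{2d_0}e^{-c\ell d_0}(Ck/d_0)^{3d_0}=o(1).
\]

\emph{Cores.} All these properties pass to induced subgraphs $H$. Suppose that $\omega(H)=k$ is in the window. The \emph{core} of a $k$-clique $S$ of $H$ is the intersection of all $k$-cliques of $H$ close to $S$. We claim that it has more than $k-d_0$ vertices.

Hajnal's lemma \cite{Haj} states that every non-empty family $\mathcal C$ of maximum cliques satisfies $|\bigcap\mathcal C|+|\bigcup\mathcal C|\ge2k$. Intersect the close cliques one at a time, starting from $S$. If the intersection ever has size at most $k-d_0$, then the first time it does so its size exceeds $k-2d_0$. The union then contains $d_0$ vertices outside $S$, all joined to the intersection. This was just excluded, which proves the claim. Since $d_0=o(s)$, every core has at least $c_1s/2$ vertices in $A$.

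\emph{Deletion.} Suppose that whp $\omega(G_n)\ge k_1$, with $k_1$ in the window. Put each vertex with $a_i\le a_\circ$ in $R_1$ with probability $F(a_\circ)^{-1/2}$. Independently, put each vertex of $A$ in $R_2$ with probability $C_2\ell/s$, where $C_2=10C_1/c_1$. Lemma~\ref{l:thin} applies to $R=R_1\cup R_2$. So whp $G'$ has a $k_1$-clique without low vertices, and $\omega(G_n-R)\ge k_1$.

Expose the weights, $R_1$ and $H=G_n-R_1$. Take a maximal family $S_1,\dots,S_m$ of pairwise non-close maximum cliques of $H$. Every maximum clique of $H$ contains the core of some $S_j$. If $m\le e^{4C_1\ell}$, then $R_2$ meets all $m$ cores with probability at least $1-e^{-C_1\ell}$, and then $\omega(G_n-R)<\omega(H)$.

If $m>e^{4C_1\ell}$, take $w\in R_1$, which exists whp. Its neighbourhood contains a random set $\Gamma$ that includes each $i$ independently with probability $e^{-3a_i^+}$. The variable $\sum_je^{3a^+(S_j)}\mathbf 1\{S_j\subseteq\Gamma\}$ has mean $m$ and second moment at most $(1+o(1))m^2+me^{3C_1\ell}$. It is thus positive whp, and then $\omega(G_n)>\omega(H)$.

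In either case whp $\omega(G_n)\ge k_1+1$. Repeating this a bounded number of times leaves the window, which contradicts (i).
\end{proof}

\subsubsection{Bounded weights}
Put $\delta=\log\lambda_n$, $\ell=\delta(r-1)$ and $\delta_*=((\log n)^\beta/n)^{1/(2+\beta)}$. For $t\ge1$ we have $Z(t):=n\E[X^t]\asymp ne^{-\delta t}t^{-\beta}$. Hence
\[
e^\ell\asymp n/r^{1+\beta},\qquad\Lambda\le e^2Z(2r-2)\asymp r^{2+\beta}/n,\qquad L\ge\min\{r,\ell\},
\]
where the last bound holds because $U\ge\ell$. In particular $\ell=O(\log n)$.

Suppose that (iv) holds, so $\delta\gg\delta_*$. Then $r=o(\log n/\delta_*)$, that is, $r^{2+\beta}=o(n\log^2n)$. Thus $\ell\asymp\log n$ and $\Lambda=o(\log^2n)$. Moreover $\Lambda\to0$ if $r\le\log n$. This proves (iii).

Suppose that (i) holds and (iv) fails. We may assume $\delta=O(\delta_*)$. Considering separately $\ell\ge c\log n$ and $\ell\le c\log n$, for a small $c$, we find $r^{2+\beta}\ge c'n\log^2n$. The expected number of $k$-cliques is at most $Z(k-1)^k/k!$, so whp $\omega(G_n)\le r$.

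\emph{Bounded $\ell$.} Put $a_*=\delta+1/r$, so that $F(a_*)\asymp r$. The vertices with $a_i\le a_*$ span $O(r)$ non-edges in expectation, so $k_0\asymp r$ by Tur\'an's theorem. For $k=k_0$, the expected number of $k$-cliques with $a(S)\ge T$ is at most
\[
e^{-(k-1)T/2}Z((k-1)/2)^k/k!\le(Ce^{-T/3})^k .
\]
Taking $T$ to be a large constant, we contradict Lemma~\ref{l:shallow}.

\emph{Diverging $\ell$.} Apply Lemma~\ref{l:frieze} with $k=\lfloor r(1-\ell^{-2})\rfloor$ and $B=\ell/2$. Its hypothesis holds because whp $\sum y_i\ge r/e-r^{2/3}$. So every $k$ in the window is $r+o(r/\ell)$. The function $Z$ is log-convex, and of order $r$ when $|t-r|\le2r/\ell$. Hence $eZ(k-1)=(1+o(1))k$.

Condition (a) of Lemma~\ref{l:deep} now follows from Chebyshev's inequality and $\sum_{\rm low}y_i\le nw_0^{k-1}$. Condition (b) holds as $u_i\ge\ell/2$. Take $a_\circ=a_*=\delta+T/r\le2\delta$. Then $\E\sum_{i\notin A}y_i\le Ce^{-T/3}k$, so (c) holds with $s=k_0/2$ for a large constant $T$. Finally $F(a_*)\asymp nr^{-\beta}\to\infty$ and $s^2/F(a_*)\asymp r^{2+\beta}/n\ge c\ell^2$. This contradicts Lemma~\ref{l:deep}. \qed

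\subsubsection{Unbounded weights}
Put $g=g(\lambda_n)$, $h=F(0)$ and $\bar a=\log(\lambda_n/w_0)\to\infty$. We have $(\log F)'(a)=g(\lambda_ne^{-a})$ for $a\le\bar a$, and $F\le n\le CF(\bar a)$. Hence
\begin{equation}\label{F}
F(a)\le he^{ga}\ \ (a\le\bar a),\qquad F(a)\le Che^{ga}\ \ (a\in\mathbb R),\qquad F(a)\ge he^{ga-Cga^2}\ \ (0\le a\le1).
\end{equation}
Put $\psi_t(u)=e^{-u}F(u/(t-1))$. Integration by parts gives $n\E[e^{-U_t};U_t\le u]=\psi_t(u)+\int_0^u\psi_t$.

\paragraph{Sufficiency.}
Let $h=o(g^{2/3})$. Suppose first that $r$ is bounded. We claim that $F(a)\to0$ for each fixed $a\ge0$, which gives $\Lambda\to0$. For bounded $g$ this follows from \eqref{F}. For $g\to\infty$, note that $F(a+1)\le re^{r(a+1)}$ is bounded while $F(a)/F(a+1)\to0$.

Now let $r\to\infty$, and recall that $\int_0^\infty\psi_r=r/e$. Let $\Psi$ be the maximum of $\psi_r$ on $[0,(r-1)\bar a]$, so that $\psi_r\le C\Psi$ on $[0,\infty)$. If $g\le r-1$, then $\Psi=h=o(r^{2/3})$. Otherwise the maximum is attained at an interior point $u_*$. Then $(\log\psi_r)'\ge-C/\sqrt r$ on $[u_*,u_*+\sqrt r]$, so $\Psi\le C\sqrt r$. In both cases $L\ge cr/(1+\Psi)\gg r^{1/3}$.

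Also $r-1\le2g$, since otherwise \eqref{F} would give $r\le Ch\le C\Psi$. By \eqref{F}, hubs therefore contribute $O(h)$ to $\Lambda$. So $\Lambda\le Cr/L+C\Psi=o(r^{2/3})=o(L^2)$, and (iii) holds.

\paragraph{Necessity.}
Suppose that (i) holds and $h\ge cg^{2/3}$. Put $\ell=g/h\le Cg^{1/3}$.

\emph{Diverging $\ell$.} Let $k=g+\vartheta h$ with $2\le\vartheta\le3$, and put $\theta=1-g/(k-1)=\vartheta/\ell+O(\ell^{-2})$. By \eqref{F},
\[
he^{-\theta u-Cu^2/g}\le\psi_k(u)\le he^{-\theta u}\qquad(0\le u\le k-1),
\]
and $\psi_k(u)\le Che^{-\theta u}$ for larger $u$. The expected number of hubs with $|u_i|\ge v$ is at most $he^{-(1-\theta)v}$. Consequently $\E\sum\bar y_i=g/\vartheta+O(h)$, $\E\sum\tilde y_i=O(k)$ and $\E\sum(\xi_i^2+\tilde y_i^2)=O(h)$. By Chebyshev's inequality, for any given $v\in[1,\ell]$, whp
\begin{equation}\label{Usums}
\sum\xi_i=e\sum\bar y_i+O(h)=k+g\Bigl(\frac e\vartheta-1\Bigr)+O(h),\qquad\sum_{u_i\le v}\xi_i\asymp\sum_{u_i\le v}\tilde y_i\asymp hv .
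\end{equation}

Let $c_0\le1/5$ be a small constant. Put $B=24\log\ell$ if $\ell\le g^{c_0}$, and $B=1$ otherwise. We claim that whp
\begin{equation}\label{loc}
\omega(G_n)=g+\bigl(e+O(B/\ell)\bigr)h,
\end{equation}
with a constant independent of $c_0$. The proof does not use (i). For $\vartheta=e+C/\ell$, \eqref{Usums} and \eqref{basic} give $M_k\le e^{-h}$, which is the upper bound.

For the lower bound take $\vartheta=e-CB/\ell$ with $C$ large, and delete the vertices with $u_i\le B$. By \eqref{Usums}, the rest have $e\sum y_i\ge\sum\xi_i\ge k+hB$. If $\ell\le g^{c_0}$, Lemma~\ref{l:frieze} gives a clique of size $k-o(h/\ell)$. Otherwise Lemma~\ref{l:heavy} applies with $K=h$, because $V^-=0$ and $V^++\Delta^2/k=O_\P(h^2/k)$. This proves \eqref{loc}.

For $k$ in the window we thus have $\sum\xi_i\le k+ChB$. Take $a_\circ=0$, $a_*=TB/g$ and $s=hB$, where $T$ is a large constant independent of $c_0$. The estimates above give conditions (a)--(c) of Lemma~\ref{l:deep}, apart from the bound on low vertices. For that bound, $g(\cdot)$ is bounded on $[w_0,ew_0]$, so
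\[
\sum_{\rm low}y_i\le ne^{-g\bar a}\le CF(\bar a-1)e^{-g\bar a}\le Che^{-g}.
\]
Finally $s^2/F(a_*)\ge he^{-TB}\ge c\ell^2$. For $B=1$ this holds because $h\ge cg^{2/3}$. In the other case it holds once $c_0\le1/(3+24T)$. This contradicts Lemma~\ref{l:deep}.

\emph{Bounded $\ell$.} The hubs form a clique, and their number is binomial with mean $h\ge c$. So (i) forces $k_0\to\infty$ and $k_0\ge h/2$. Put $\theta=1$ if $g$ is bounded, and $\theta=1/\log\log g$ otherwise. Then $k_0\ge(1+\theta)g$. This is clear for bounded $g$. Otherwise choose $\lambda'>\lambda_n$ with $n\P(W>\lambda')=\theta g(\lambda')$, apply \eqref{loc} at $\lambda'$, and use monotonicity in the scaling.

Define $b\ge0$ by $F(-b)=m:=\min\{h,\theta k_0/20\}$. By \eqref{F}, $e^{gb}\le40/\theta$. Whp the set $A=\{i:a_i\le-b\}$ has at most $\theta k_0/10$ elements. Put $a_i'=(a_i-b)^+$, which vanishes on $A$. For $i,j\notin A$ we have $p_{ij}\le e^{-a_i'-a_j'}$. With $\tau=g+\theta k_0/5$, \eqref{F} gives
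\[
n\E[e^{-\tau a_1'}]=\int_0^\infty\tau e^{-\tau t}F(b+t)\,dt\le Ch/\theta^2 .
\]
A $k_0$-clique has $j\ge(1-\theta/10)k_0$ vertices outside $A$, and then $j-1-\tau\ge\theta k_0/10$. So the probability that some $k_0$-clique has $\sum_Sa_i'\ge T$ is at most
\[
o(1)+\sum_{0.9k_0\le j\le k_0}e^{-\theta k_0T/10}\Bigl(\frac{Ch}{\theta^2k_0}\Bigr)^j .
\]
If $h$ is bounded, then $\theta=1$, and taking $T=0$ shows that whp there is no $k_0$-clique. This contradicts (i). Otherwise $m\to\infty$ and $m\ge c\theta g$, and the bound is $o(1)$ for $T=C\theta^{-1}\log(2/\theta)=o(\log m)$. Since $b=O(1)$, low vertices have $a_i-b\to\infty$. This contradicts Lemma~\ref{l:shallow} with $a_*=-b$, and completes the proof of Theorem~\ref{thm:sharp}. \qed

\appendix
\section{Derivation of examples}\label{app}
The Bernoulli, uniform and Beta$(\alpha,\beta)$ laws satisfy (B) with exponents $0$, $1$ and $\beta$. For the Gamma and half-normal laws, respectively,
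\[
\frac1{g(w)}=\int_1^\infty t^{\alpha-1}e^{-w(t-1)}\,dt,\qquad\frac1{g(w)}=\int_1^\infty e^{-w^2(t^2-1)/2}\,dt .
\]
So $g(w)\sim w$ and $g(w)\sim w^2$, with $wg'(w)/g(w)$ tending to $1$ and $2$. For the log-normal law, $g(w)\sim\log w$ is the normal hazard rate evaluated at $\log w$, and that rate has derivative in $(0,1)$. For the Pareto law $g=\tau$. Thus (U) holds in all four cases, and condition (iv) says that, respectively,
\[
n\lambda_n^{\alpha-5/3}e^{-\lambda_n},\qquad n\lambda_n^{-7/3}e^{-\lambda_n^2/2},\qquad n(\log\lambda_n)^{-5/3}e^{-(\log\lambda_n)^2/2},\qquad n\lambda_n^{-\tau}
\]
tend to zero. Taking logarithms gives the table.

\end{document}
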